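\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defname}[1]{\textbf{#1}}
\newcommand{\df}{:=}
\newcommand{\A}{\mathcal A}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\RLA}{\mathsf{RLA}}
\newcommand{\CRLA}{\mathsf{CRLA}}
\newcommand{\nCRLA}{\nu\mathsf{CRLA}}
\newcommand{\Mod}{\mathfrak M}
\newcommand{\Prov}{\mathfrak P}
\newcommand{\Lan}{\mathfrak L}
\newcommand{\seqar}{\rightarrow}
\newcommand{\move}{\rightsquigarrow}
\newcommand{\K}{\mathsf k}

\begin{document}

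\title[Right-linear algebra via lax morphisms]{Completeness of right-linear algebra \\ via lax morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right-linear algebra ($\RLA$) is a theory of regular languages written with sums, prefixing by letters and least fixed points.
Das and De proved it complete by searching for a cyclic proof and converting that proof into an inductive invariant.

We give a short direct proof.
One structural induction compares the values of an expression along a \emph{lax morphism} of models.
We apply it once from syntax to languages and once from languages to syntax, and completeness follows.
Separately, we reprove the adequacy results for the cyclic systems $\CRLA$ and $\nCRLA$, without ordinal signatures or game determinacy.
\end{abstract}

\maketitle

\section{Introduction}
The axioms of Kleene algebra derive every valid inclusion between regular expressions \cite{Koz94,Kro91}.
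This remains true of the \emph{left-handed} axioms, which keep only one of the two induction rules \cite{Kro91,Bof95}, a fact that has since received several new proofs \cite{KS20,DDP18,Kap26}.
The theory $\RLA$ of \emph{right-linear algebras}, due to Das and De \cite{DD24}, assumes less again.
There is no product: letters act on a semilattice, and recursion is expressed by a binder $\mu$ for least fixed points.
Their central theorem is that, for closed expressions $e$ and $f$,
\[
\RLA \vdash e\leq f \quad\iff\quad \lang e\subseteq \lang f .
\]

The obstacle to completeness is that induction on the fixed points of $e$ needs invariants, and $f$ does not obviously supply them.
A single subexpression of $e$ may have to be bounded by several derivatives of $f$ at once, while $\RLA$ has no meets.
In \cite{DD24} one first proves a cyclic system $\CRLA$ complete, then simulates meets by product systems of equations, develops their algebraic laws, and finally assembles an invariant from the sequents of a cyclic proof.

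\subsection*{Contribution}
We prove the same theorem (Theorem~\ref{thm:main}) without any of these steps.
Call a monotone map $\phi$ between models \emph{lax} if $1\leq\phi(1)$ and $a\phi(x)\leq\phi(ax)$.
A structural induction shows that $e\leq\phi(e)$ for every closed expression $e$.
Our key observation is that this induction uses the condition on letters at only \emph{finitely many} $x$, which are known before $\phi$ is chosen.

This lets one lemma handle both sides of an inclusion.
Applied to $f$, from syntax to languages, it produces a finite stock of provable derivatives of $f$.
From these we build a lax map $\tau$ from languages to syntax with $\tau(\lang f)\leq f$.
Applied to $e$ and $\tau$, it gives the first step of
\[
e\ \leq\ \tau(\lang e)\ \leq\ \tau(\lang f)\ \leq\ f .
\]
The whole completeness argument is Section~\ref{sec:completeness}.
The only outside result that we rely on is the Knaster--Tarski theorem.

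The other results headlined in \cite{DD24} are soundness and completeness of $\CRLA$, and soundness and guarded completeness of its extension $\nCRLA$ by greatest fixed points.
We no longer need them, but we give short independent proofs in Section~\ref{sec:cyclic}.

\subsection*{Other related work}
The closest argument to ours, and the simplest we know of, is Kapp\'e's proof for left-handed Kleene algebra \cite{Kap26}.
It builds Antimirov automata, solves their transformation automata, derives the finite model property, and passes to languages by star-continuity.
Two ideas in Section~\ref{sec:back} are taken from there: solving a system indexed by a transition monoid, and comparing its solutions by shifting the index.
Systems indexed by monoids go back to Conway \cite{Con71}.
What we add is the double use of a single lemma, together with derivatives defined from the provability order.
As a result we never translate an expression into an automaton by syntactic rules, prove such a translation correct, determinise, or construct a finite algebra.

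Lemma~\ref{lem:transfer} is a finitary form of the familiar fusion law for least fixed points \cite{MPC95}; a similar induction is used for continuous models in \cite{MPW26}.
Lemma~\ref{lem:bekic} is due to Beki\'c \cite{Bek84}.
Let us also point out that \'Esik had earlier proved the least fixed point rule complete for regular \emph{tree} languages \cite{Esi10}, and that Theorem~\ref{thm:main} is in essence the unary case of that result. We do not use it.

\section{Right-linear expressions and their models}
\label{sec:prelims}
In this section we recall the setting of \cite{DD24} and check soundness.
We fix a finite alphabet $\A$; see Remark~\ref{rem:infinite} for infinite ones.

\subsection{Syntax and axiomatisation}
\defname{Expressions} are given by the grammar
\[
e,f \quad ::= \quad 0 \ \mid\ 1 \ \mid\ X \ \mid\ e+f \ \mid\ ae \ \mid\ \mu Xe \qquad\qquad (a\in\A)
\]
and are taken up to renaming of bound variables.
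We write $e\leq f$ for $e+f=f$.

\begin{definition}[$\RLA$]
The theory $\RLA$ states that $+$ is associative, commutative and idempotent with unit $0$, that $a0=0$ and $a(e+f)=ae+af$, and:
\begin{itemize}
\item (Prefix) $e(\mu Xe(X))\leq\mu Xe(X)$.
\item (Induction) If $e(f)\leq f$ then $\mu Xe(X)\leq f$.
\end{itemize}
\end{definition}

To define the language of a closed expression, allow each $K\subseteq\A^*$ as a constant and set:
\begin{align*}
\lang 0&\df\emptyset & \lang K&\df K & \lang{e+f}&\df\lang e\cup\lang f\\
\lang 1&\df\{\epsilon\} & \lang{ae}&\df a\lang e & \lang{\mu Xe(X)}&\df\textstyle\bigcap\{K:\lang{e(K)}\subseteq K\}
\end{align*}

\begin{theorem}[Adequacy of $\RLA$, \cite{DD24}]
\label{thm:main}
For all closed expressions $e,f$, we have $\RLA\vdash e\leq f$ if and only if $\lang e\subseteq\lang f$.
\end{theorem}

\subsection{Models and soundness}
The next definition puts provability and language inclusion on the same footing.

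\begin{definition}[Models]
A \defname{model} consists of a set of constants and a preorder $\leq$ on its \defname{terms}, the closed expressions that may use these constants, such that:
\begin{itemize}
\item $0$ is a least term, and $x+y$ is a least upper bound of $x$ and $y$;
\item each map $x\mapsto ax$ is monotone, with $a0\leq 0$ and $a(x+y)\leq ax+ay$;
\item Prefix and Induction hold for terms.
\end{itemize}
\end{definition}

Unless we say otherwise, an `expression' has no such constants, so a closed expression is a term of every model.
Tuples and functions are ordered pointwise.

The \defname{provability model} $\Prov$ has no constants, and $x\leq y$ means $\RLA\vdash x\leq y$.
It is a model directly by the axioms.
The \defname{language model} $\Lan$ has all languages as constants, and $x\leq y$ means $\lang x\subseteq\lang y$.

\begin{proposition}[Soundness]
\label{prop:sound}
$\Lan$ is a model, and $\RLA\vdash e\leq f$ implies $\lang e\subseteq\lang f$.
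\end{proposition}
\begin{proof}
In $\Lan$ we have that $\vec x\leq\vec y$ implies $e(\vec x)\leq e(\vec y)$, by induction on $e$, with constants allowed.
(For $\mu$, enlarging the body can only shrink the family being intersected.)
So $\lang{e(x)}$ is a monotone function of $\lang x$ alone, and by Knaster--Tarski $\lang{\mu Xe(X)}$ is its least prefixed point.
This gives Prefix and Induction.
The other conditions and axioms are evident laws of unions and prefixing.
Hence every line of an $\RLA$ derivation holds for all languages substituted for its free variables.
\end{proof}

\section{Completeness of \texorpdfstring{$\RLA$}{RLA} via lax morphisms}
\label{sec:completeness}
In this section we prove the remaining direction of Theorem~\ref{thm:main}.
After some generalities about fixed points, we construct a map $\Prov\to\Lan$ and then a map $\Lan\to\Prov$.

\subsection{Transferring fixed points}

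\begin{definition}[Lax morphisms]
Let $\Mod,\Mod'$ be models and $Q$ a set of terms of $\Mod$.
A monotone map $\phi$ from terms of $\Mod$ to terms of $\Mod'$ is \defname{$Q$-lax} if
\[
1\leq\phi(1)\qquad\text{and}\qquad a\phi(q)\leq\phi(aq)\quad\text{for all $a\in\A$ and $q\in Q$.}
\]
It is \defname{lax} if it is $Q$-lax for every $Q$.
\end{definition}

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $e(\vec X)$ be an expression with free variables among $\vec X$, and let $\vec x$ be terms of a model $\Mod$.
There is a finite set $Q$ of terms of $\Mod$ such that, for every $Q$-lax $\phi:\Mod\to\Mod'$ and all terms $\vec y$ of $\Mod'$,
\[
\vec y\leq\phi(\vec x)\quad\implies\quad e(\vec y)\leq\phi(e(\vec x)).
\]
In particular, if $e$ is closed then $e\leq\phi(e)$.
\end{lemma}
\begin{proof}
We argue by induction on $e$, for all $\vec x$ at once.
\begin{itemize}
\item If $e$ is $0$, $1$ or a variable, then $Q=\emptyset$ will do.
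\item If $e=e_0+e_1$, take the union of the sets for $e_0$ and $e_1$.
Then $e_i(\vec y)\leq\phi(e_i(\vec x))\leq\phi(e(\vec x))$ for $i=0,1$, as $\phi$ is monotone.
\item If $e=ad$, add $d(\vec x)$ to the set for $d$.
Then $ad(\vec y)\leq a\phi(d(\vec x))\leq\phi(ad(\vec x))$.
\item If $e=\mu Yd(\vec X,Y)$, put $m\df e(\vec x)$ and take the set for $d$ and the terms $\vec x,m$.
The inductive hypothesis, followed by Prefix in $\Mod$, gives
\[
d(\vec y,\phi(m))\ \leq\ \phi(d(\vec x,m))\ \leq\ \phi(m).
\]
So $e(\vec y)\leq\phi(m)$ by Induction in $\Mod'$. \qedhere
\end{itemize}
\end{proof}

Taking $\phi$ to be the identity shows that expressions are monotone in their variables, in any model.
This is all we need to solve finite systems.

\begin{lemma}[Beki\'c \cite{Bek84}]
\label{lem:bekic}
Let $d_1,\dots,d_n$ be expressions with free variables among $X_1,\dots,X_n$.
The system $\{d_i\leq X_i\}_{i\leq n}$ has a least solution in $\Prov$.
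\end{lemma}
\begin{proof}
By induction on $n$, the case $n=0$ being trivial.
Write $\vec X$ for $X_1,\dots,X_{n-1}$ and put $h(\vec X)\df\mu X_n d_n$.
Let $\vec s$ be a least solution of the smaller system $\{d_i(\vec X,h(\vec X))\leq X_i\}_{i<n}$.
By Prefix, $(\vec s,h(\vec s))$ solves the original system.
If $(\vec t,t_n)$ is any solution, then $h(\vec t)\leq t_n$ by Induction, so $\vec t$ solves the smaller system by monotonicity.
Thus $\vec s\leq\vec t$ and $h(\vec s)\leq h(\vec t)\leq t_n$.
\end{proof}

\subsection{From syntax to languages}
\label{sec:forth}
For the rest of this section, fix a closed expression $f$, and let $Q$ be the finite set that Lemma~\ref{lem:transfer} provides for $f$ in $\Prov$.
Inequalities are now read in $\Prov$.

We approximate Brzozowski's derivatives \cite{Brz64} using only elements of $Q$.
For a closed expression $x$, put
\[
x/a\ \df\ \sum\{q\in Q: aq\leq x\},
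\]
where each subset of $Q$ is summed in one fixed way and the empty sum is $0$.
Extend this to words by $x/\epsilon\df x$ and $x/wa\df(x/w)/a$.
Since letters distribute over finite sums, we have
\begin{equation}
\label{eq:counit}
a(x/a)\leq x .
\end{equation}

\begin{lemma}[Derivatives]
\label{lem:derivatives}
If $w\in\lang f$ then $1\leq f/w$.
\end{lemma}
\begin{proof}
Define $\lambda:\Prov\to\Lan$ by $\lambda(x)\df\{w\in\A^*:1\leq x/w\}$.
We check that $\lambda$ is $Q$-lax.
\begin{itemize}
\item Each map $x\mapsto x/a$ is monotone, so $\lambda$ is monotone.
\item $\epsilon\in\lambda(1)$, since $1/\epsilon=1$.
\item Each $q\in Q$ is a summand of $(aq)/a$.
So if $w\in\lambda(q)$ then $w\in\lambda((aq)/a)$, which says that $aw\in\lambda(aq)$.
\end{itemize}
Hence $\lang f\subseteq\lambda(f)$, by the choice of $Q$.
\end{proof}

\subsection{From languages to syntax}
\label{sec:back}
The set $D\df\{f/w:w\in\A^*\}$ is finite, as each member is $f$ or the sum of a subset of $Q$.
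Each word $w$ induces a map $x\mapsto x/w$ from $D$ to itself.
Write $u\sim v$ if $u$ and $v$ induce the same map.
Then $\sim$ has finitely many classes, and $u\sim v$ implies both $ua\sim va$ and $au\sim av$.

\begin{definition}[Labellings]
For $K\subseteq\A^*$, a \defname{$K$-labelling} is a map $s$ from $\A^*$ to closed expressions, constant on $\sim$-classes, such that
\[
a\,s(wa)\leq s(w)\quad\text{for all $a\in\A$, $w\in\A^*$,}\qquad\qquad 1\leq s(w)\quad\text{for all $w\in K$.}
\]
\end{definition}

The $K$-labellings are precisely the solutions of the finite system
\begin{equation}
\label{eq:system}
c_{[w]}+\sum_{a\in\A}aX_{[wa]}\ \leq\ X_{[w]}\qquad\text{for each $\sim$-class $[w]$,}
\end{equation}
where $c_{[w]}$ is $1$ if $[w]$ meets $K$, and $0$ otherwise.
By Lemma~\ref{lem:bekic} there is a least $K$-labelling $s_K$.
We set $\tau(K)\df s_K(\epsilon)$.

\begin{lemma}[Invariant]
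\label{lem:tau}
The map $x\mapsto\tau(\lang x)$ from $\Lan$ to $\Prov$ is lax, and $\tau(\lang f)\leq f$.
\end{lemma}
\begin{proof}
We have $1\leq\tau(\{\epsilon\})$ by the definition of labelling.
Each other claim follows by exhibiting a labelling and appealing to leastness.
\begin{itemize}
\item If $K\subseteq K'$ then $s_{K'}$ is a $K$-labelling. So $\tau(K)\leq\tau(K')$.
\item The map $w\mapsto s_{aK}(aw)$ is a $K$-labelling.
Indeed it is constant on classes because $u\sim v$ implies $au\sim av$, and the inequalities required of it at $w$ hold of $s_{aK}$ at $aw$.
So $\tau(K)\leq s_{aK}(a)$, whence
\[
a\tau(K)\ \leq\ a\,s_{aK}(a)\ \leq\ s_{aK}(\epsilon)\ =\ \tau(aK).
\]
\item The map $w\mapsto f/w$ is constant on classes because $f\in D$.
It is an $\lang f$-labelling by \eqref{eq:counit} and Lemma~\ref{lem:derivatives}.
So $\tau(\lang f)\leq f/\epsilon=f$. \qedhere
\end{itemize}
\end{proof}

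\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness is Proposition~\ref{prop:sound}.
Conversely, suppose $\lang e\subseteq\lang f$.
Applying Lemma~\ref{lem:transfer} to $e$ and the lax map of Lemma~\ref{lem:tau} gives $e\leq\tau(\lang e)$.
So, by Lemma~\ref{lem:tau} again, $\RLA$ proves $e\leq\tau(\lang e)\leq\tau(\lang f)\leq f$.
\end{proof}

\begin{remark}[Infinite alphabets]
\label{rem:infinite}
Finiteness of $\A$ served only to form the sum in \eqref{eq:system}.
If $\A$ is infinite, let $a$ range only over the letters occurring in $e$, both there and in the definition of labelling.
Lemma~\ref{lem:tau} then gives $a\tau(K)\leq\tau(aK)$ for those letters, and the proof of Lemma~\ref{lem:transfer} for $e$ uses no others.
\end{remark}

\section{Cyclic systems and greatest fixed points}
\label{sec:cyclic}
This section is independent of the previous one.
We treat the two cyclic systems of \cite{DD24} together, by verifying a single canonical preproof.
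Das and De already remark that Prover has essentially no choices in their proof search game, and direct arguments of this kind are known for the linear-time $\mu$-calculus \cite{DHL06}.

\subsection{Paths and evaluation}
\defname{$\mu\nu$-expressions} may also use a binder $\nu$.
They denote sets of finite or infinite words, by the earlier clauses together with $\lang{\nu Xe(X)}\df\bigcup\{K:K\subseteq\lang{e(K)}\}$, where $K$ now ranges over subsets of $\A^{\leq\omega}$.
We write $\mathcal L_\rho(e)$ for the language of $e$ when each free variable $X$ denotes $\rho(X)$.

The \defname{silent moves} are $e_0+e_1\move e_i$ and $\sigma Xd\move d[\sigma Xd/X]$, for $\sigma\in\{\mu,\nu\}$.
There is also a move $ae\move e$ that reads $a$.
A \defname{path} is a finite or infinite sequence of consecutive moves, and its \defname{label} is the word it reads.
Write $g\sqsubseteq h$ if $h=c[g/Z]$ for some $c$ with $Z$ free; for closed $g$ this is the subformula relation.
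A fixed point expression \defname{dominates} an infinite path if it occurs infinitely often and is $\sqsubseteq$ all but finitely many entries.
At most one expression can do so.
A path with label $u$ \defname{accepts} a word $w$, under $\rho$, if one of the following holds:
\begin{itemize}
\item it ends at $1$ and $w=u$;
\item it ends at a variable $X$ and $w\in u\rho(X)$;
\item it is infinite, dominated by a $\nu$-expression, and $u$ is a prefix of $w$ (possibly all of $w$).
\end{itemize}

The next lemma includes the Evaluation Theorem of \cite{DD24}.
We replace their ordinal signatures by the classical explicit solutions of $K=UK\cup V$.

\begin{lemma}[Evaluation]
\label{lem:eval}
For every $\mu\nu$-expression $e$:
\begin{enumerate}
\item only finitely many expressions are reachable from $e$;
\item every infinite path from $e$ is dominated;
\item for every $\rho$, $\mathcal L_\rho(e)$ is the set of words accepted by paths from $e$.
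\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $e$.
Every case except $e=\sigma Xd$ follows by inspecting the first move, if any.
In that case, note that for $g\neq X$ the moves from $g[e/X]$ are just the images under $[e/X]$ of the moves from $g$.
So a path from $e$ splits into \emph{rounds}, each consisting of the move $e\move d[e/X]$ followed by the image of a path from $d$.
A round is \emph{complete} if that path reaches $X$, bringing us back to $e$.
Only a last round can be incomplete.
This gives (1).

For (2), moves create no free variables, so $X$ is free all along a path from $d$ to $X$.
Thus $e$ is $\sqsubseteq$ every entry of a complete round, and $e$ dominates any path with infinitely many rounds.
Any other infinite path ends with the image of an infinite path from $d$.
If $g$ dominates the latter then $g[e/X]$, which has the same binder, dominates the former.

For (3), let $U$ be the set of labels of paths from $d$ to $X$, and $V$ the set of words accepted by the other paths from $d$.
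By the inductive hypothesis, $\mathcal L_{\rho[X\mapsto K]}(d)=UK\cup V$ for all $K$.
The least fixed point of this operator is $U^*V$.
The greatest is $U^*V\cup U^\infty$, where $U^\infty$ consists of the words having some infinite product $u_0u_1\cdots$ of words of $U$ as a prefix.
Indeed this set is a postfixed point, and from a member of any postfixed point we can strip prefixes in $U$ either forever or until we land in $V$.
By the analysis above, the paths from $e$ with finitely many rounds accept exactly $U^*V$.
The remaining paths accept nothing if $\sigma=\mu$, and exactly $U^\infty$ if $\sigma=\nu$.
\end{proof}

For $\nu$-free expressions the same induction works over $\A^*$, so on closed ones this semantics agrees with that of Section~\ref{sec:prelims}.

\subsection{Soundness and completeness}
A \defname{sequent} $e\seqar\Gamma$ consists of a closed $\mu\nu$-expression $e$ and a finite set $\Gamma$ of them.
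Call $g$ \defname{compound} if it is $0$, a sum or a fixed point, and let $g_1,\dots,g_n$ (with $0\leq n\leq 2$) be the targets of its silent moves.
The rules of \cite{DD24} are identity, $\K_a$ and weakening,
\[
\frac{}{e\seqar e}\qquad\qquad
\frac{e\seqar\Gamma}{ae\seqar a\Gamma}\qquad\qquad
\frac{e\seqar\Gamma}{e\seqar\Gamma,f}
\]
and the left and right rules for each compound $g$, their \defname{principal} formula:
\[
\frac{g_1\seqar\Gamma\quad\cdots\quad g_n\seqar\Gamma}{g\seqar\Gamma}\qquad\qquad
\frac{e\seqar\Gamma,g_1,\dots,g_n}{e\seqar\Gamma,g}
\]
A \defname{trace} follows a formula up a branch, on one side of the sequent.
It makes a silent move when principal, reads $a$ at a $\K_a$ step, and otherwise stays put.
It thus describes a path, which is infinite just if the trace is infinitely often principal.
In that case the dominating expression is its smallest infinitely often principal formula.
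A trace \defname{progresses} if its path is infinite and dominated by a $\mu$-expression (for the left side) or a $\nu$-expression (for the right side).

A \defname{$\nCRLA$ proof} is a possibly infinite derivation, with finitely many distinct subderivations, in which each infinite branch has a progressing trace.
$\CRLA$ is the $\nu$-free part, where progress amounts to having infinitely many left $\mu$ steps.
A sequent is \defname{guarded} if a letter lies between each variable occurrence and its binder in the syntax tree.

\begin{theorem}[Adequacy of the cyclic systems, \cite{DD24}]
If $\nCRLA\vdash e\seqar\Gamma$ then $\lang e\subseteq\lang\Gamma\df\bigcup_{f\in\Gamma}\lang f$.
The converse holds if $e\seqar\Gamma$ is $\nu$-free or guarded.
\end{theorem}

\begin{proof}[Proof of soundness]
Here we follow \cite{DD24}.
Let $w\in\lang e$, and by Lemma~\ref{lem:eval} let $\pi$ be a path from $e$ accepting $w$.
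Take the maximal branch whose left trace follows $\pi$.
Since $\pi$ avoids $0$, this branch is infinite or ends at an identity $g\seqar g$.

In the second case, trace the right-hand $g$ back to the root.
This gives a path from $\Gamma$ to $g$ with the same label as the part of $\pi$ used so far.
Appending the rest of $\pi$ gives a path accepting $w$.
In the first case the left trace does not progress, since $\pi$ is accepting, so some right trace does.
Its label is that of the left trace, which is a prefix of $w$, so its path accepts $w$.
Either way $w\in\lang\Gamma$.
\end{proof}

\begin{proof}[Proof of completeness]
Write $\Delta^\circ$ for the set of non-compound formulas silently reachable from $\Delta$.
We can \emph{saturate} a right-hand side $\Delta$, turning it into $\Delta^\circ$ in finitely many steps bottom-up:
\begin{itemize}
\item In the guarded case, apply right rules for as long as possible, always removing the principal formula.
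Each step preserves guardedness and lowers the number of symbols outside the scope of all letters, so this terminates.
Nothing is weakened, so every silent path from $\Delta$ to $\Delta^\circ$ is followed by a trace.
\item In the $\nu$-free case do the same, except that a formula already principal during this saturation is weakened whenever it reappears.
This is ordinary search of a graph that is finite by Lemma~\ref{lem:eval}, so it stops at $\Delta^\circ$.
\end{itemize}

Now assume $\lang e\subseteq\lang\Gamma$.
We build a derivation upwards from $e\seqar\Gamma$ in blocks, fixing one block for each sequent $g\seqar\Delta$:
\begin{enumerate}
\item If $g$ is compound, apply its left rule.
\item If $g=ah$, saturate, weaken all formulas not starting with $a$, and apply $\K_a$.
\item If $g=1$, saturate and weaken to the identity $1\seqar 1$.
\end{enumerate}
To see that (3) is possible, let $u$ be the word read by the $\K$ steps below the block.
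By construction, $\Delta^\circ$ contains every non-compound formula reachable from $\Gamma$ with label $u$.
The left trace shows that $u\in\lang e$, so some path from $\Gamma$ accepts $u$.
That path is finite, since infinite paths accept nothing in the $\nu$-free case and have infinite labels in the guarded case.
Hence $1\in\Delta^\circ$.

By Lemma~\ref{lem:eval} only finitely many blocks occur, and so only finitely many subderivations.
Consider an infinite branch.
Its left trace moves in every block, so describes an infinite path.
If this is dominated by a $\mu$-expression, we are done.
Otherwise we are in the guarded case, and the path has an infinite label $w\in\lang e\subseteq\lang\Gamma$.
So there is a path from $\Gamma$ with label $w$ that is dominated by a $\nu$-expression.
Each of its maximal silent segments is followed by a trace through the corresponding saturation.
The segment ends at a formula starting with the next letter of $w$, which therefore survives the weakenings.
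These pieces form a progressing right trace.
\end{proof}

\section{Conclusion}
We proved $\RLA$ complete by using one structural induction in both directions between syntax and languages.
Beyond that, the argument needs only Beki\'c's lemma and three comparisons with a least labelling.
The work done by meets in \cite{DD24} falls to the shift $w\mapsto aw$, and distributivity of letters is needed only for \eqref{eq:counit}.
We have not addressed the question raised in \cite{DD24} of whether $\RLA$ extended by coinduction is complete for guarded $\mu\nu$-expressions.

\end{document}
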